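\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{A direct proof of the sharp Sobolev trace inequality with a mean curvature term}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jin and Xiong used blow-up analysis to prove a sharp Sobolev trace inequality, with a mean curvature term and a subcritical boundary remainder, on compact Riemannian manifolds of dimension $n\ge5$. We give a short direct proof, which works for every $n\ge3$. The sharp constant comes from one application of the arithmetic--geometric mean inequality to a triangular change of variables. The mean curvature comes from the divergence of an orthonormal frame.
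\end{abstract}

\section{Introduction}

Let $n\ge3$, let $\omega_n$ be the area of the unit sphere $\mathbb S^{n-1}\subset\R^n$, and put
\[
q=\frac{2(n-1)}{n-2},\qquad r=q'=\frac{2(n-1)}{n},\qquad S=\frac{2}{n-2}\,\omega_n^{-1/(n-1)}.
\]
Escobar \cite{E88} and Beckner \cite{Be} showed that $S$ is the least constant for which
\begin{equation}\label{eq:half}
\|u\|_{L^q(\pa\R^n_+)}^2\le S\int_{\R^n_+}|\nabla u|^2\,\ud x\qquad\text{for all }u\in C_c^1(\overline{\R^n_+}).
\end{equation}

On a compact manifold with boundary, the constant $S$ can be kept if a multiple of $\|u\|_{L^2(\pa M)}^2$ is added to the right side. This is due to Adimurthi--Yadava \cite{AY} for Euclidean domains with $n\ge5$, and to Li--Zhu \cite{LZ} in general. Jin--Xiong \cite{JX} then showed, for $n\ge5$, that the mean curvature accounts for this $L^2$ term up to a weaker remainder. We give an elementary proof of their result, which also covers $n=3$ and $n=4$. As in \cite{JX}, the mean curvature is the average of the principal curvatures, and equals $1$ on the boundary of the unit ball. For domains the statement is the following.

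\begin{thm}\label{thm:domain}
Let $n\ge3$, and let $\Omega\subset\R^n$ be a bounded smooth domain whose boundary has mean curvature $h$. There is a constant $A=A(\Omega)>0$ such that every $u\in H^1(\Omega)$ satisfies
\[
\|u\|_{L^q(\pa\Omega)}^2\le S\left(\int_\Omega|\nabla u|^2\,\ud x+\frac{n-2}{2}\int_{\pa\Omega}hu^2\,\ud s\right)+A\|u\|_{L^r(\pa\Omega)}^2 .
\]
\end{thm}

This is a special case of the Riemannian statement.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge3$, whose smooth boundary has mean curvature $h_g$. There is a constant $A=A(M,g)>0$ such that every $u\in H^1(M)$ satisfies
\begin{equation}\label{eq:main}
\|u\|_{L^q(\pa M)}^2\le S\left(\int_M|\nabla u|^2\,\ud v_g+\frac{n-2}{2}\int_{\pa M}h_gu^2\,\ud s_g\right)+A\|u\|_{L^r(\pa M)}^2 .
\end{equation}
\end{thm}

Jin and Xiong point out that, in their range of dimensions, $S$ cannot be lowered, and in general neither can $h_g$ or $r$. Since $r<2$, Theorem \ref{thm:main} contains the inequality of Li and Zhu.

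Inequalities of this kind go back to a conjecture of Aubin \cite{Au}, settled in the quadratic case by Hebey--Vaugon \cite{HV}. Li--Ricciardi \cite{LR} obtained a version with a scalar curvature term, and Tang--Xiong--Zhou \cite{TXZ} obtained the counterpart of \eqref{eq:main} for the $L^{2n/(n-2)}(M)$ norm. These proofs argue by contradiction and study a concentrating family of minimizers. In \cite{JX} this requires the Li--Zhu inequality, a Liouville theorem, Neumann function bounds, Moser iteration, a projection onto the family of bubbles, and a spectral gap. None of these is used below, and neither is \eqref{eq:half}.

Our proof rests on an inequality with no error term. For $u$ supported in a boundary chart,
\[
\|u\|_{L^q(\pa M)}^2\le S\int_M|\nabla u+uZ|^2\,\ud v_g,\qquad Z=\frac1q\sum_{k=1}^n(\dv E_k)E_k,
\]
where $E_1,\dots,E_n$ is the Gram--Schmidt frame of the chart. The normal component of $Z$ is exactly $\frac{n-2}{2}h_g$. Expanding the square and using a partition of unity therefore gives \eqref{eq:main} with the remainder $\|u\|_{L^2(M)}^2$. Harmonic replacement turns this remainder into $\|u\|^2_{L^r(\pa M)}$.

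The local inequality is proved by mass transport. We use the triangular map of Knothe \cite{Kn} and Rosenblatt \cite{Ro}, which Gromov \cite{Gr} combined with the arithmetic--geometric mean inequality to prove the isoperimetric inequality. Cordero-Erausquin--Nazaret--Villani \cite{CNV} proved the sharp Euclidean Sobolev inequalities by transport, and Maggi--Villani \cite{MV} included trace terms. The closest earlier argument is Nazaret's proof \cite{Na} of \eqref{eq:half}, from which we take the idea of using a translated half space as the target. Transport arguments with variable coefficients, in which a curvature or divergence term appears, are found in Castillon \cite{Ca} and Serre \cite{Se}. We make two changes to Nazaret's argument. We read the components of the map in a moving frame, which absorbs the metric exactly. We also transport the energy density instead of $|u|^{2n/(n-2)}$, which makes the estimate pointwise.

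\section{Preliminaries}

Throughout, $M$ includes its boundary and $\nu$ is the outer unit normal. Gradients, divergences and inner products on $M$ refer to $g$, and $C$ denotes constants depending only on $(M,g)$. We write
\[
\E(u)=\int_M|\nabla u|^2\,\ud v_g+\frac{n-2}{2}\int_{\pa M}h_gu^2\,\ud s_g .
\]
A component of $M$ without boundary only adds a nonnegative term to the right side of \eqref{eq:main}. We may therefore assume that every component meets $\pa M$.

Apart from calculus, we need only two textbook facts (see \cite{AF} and \cite[Chapters 4 and 5]{Ta}).
\begin{itemize}
\item[(a)] $C^\infty(M)$ is dense in $H^1(M)$, and the trace map $H^1(M)\to L^q(\pa M)$ is bounded.
\item[(b)] For smooth $F$ and $\psi$, the problem $\Delta_g\phi=F$ in $M$, $\phi=\psi$ on $\pa M$, has a unique solution $\phi\in C^\infty(M)$. If $\psi=0$, then $\|\phi\|_{H^2(M)}\le C\|F\|_{L^2(M)}$.
\end{itemize}
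The first lemma is a standard duality estimate.

\begin{lem}\label{lem:harm}
If $v\in C^\infty(M)$ is harmonic, then $\|v\|_{L^2(M)}\le C\|v\|_{L^r(\pa M)}$.
\end{lem}

\begin{proof}
Solve $\Delta_g\phi=v$ with $\phi=0$ on $\pa M$. Applying (a) to the first derivatives of $\phi$, and then (b), gives
\[
\|\pa_\nu\phi\|_{L^q(\pa M)}\le C\|\phi\|_{H^2(M)}\le C\|v\|_{L^2(M)}.
\]
By Green's formula and H\"older's inequality,
\[
\int_Mv^2\,\ud v_g=\int_{\pa M}v\,\pa_\nu\phi\,\ud s_g\le C\|v\|_{L^r(\pa M)}\|v\|_{L^2(M)}.\qedhere
\]
\end{proof}

Next we fix coordinates. Let
\[
Q=[0,1]^n,\qquad Q'=(0,1)^{n-1}\times[0,1).
\]
By a \emph{boundary cube} we mean a subset of a smooth chart of $M$ that the coordinates identify with $Q$, in such a way that $Q\cap\pa M=Q\cap\{x_n=0\}$. Then $Q'$ is open in $M$, and every point of $\pa M$ lies in $Q'$ for some boundary cube.

In a boundary cube, apply the Gram--Schmidt process to $\pa_1,\dots,\pa_n$, in this order. This gives a smooth orthonormal frame on $Q$ of the form
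\begin{equation}\label{eq:frame}
E_k=\sum_{i\le k}b_{ik}\,\pa_i,\qquad b_{kk}>0,\qquad \prod_{k=1}^nb_{kk}=\frac1{\sqrt{\det g}} .
\end{equation}
The last identity follows by taking determinants in $b^{\mathsf T}(g_{ij})\,b=I$. Define the smooth vector field
\begin{equation}\label{eq:Z}
Z=\frac1q\sum_{k=1}^n(\dv E_k)\,E_k\qquad\text{on }Q.
\end{equation}

\begin{lem}\label{lem:Z}
On $Q\cap\pa M$ we have $E_n=-\nu$ and $\langle Z,\nu\rangle=\frac{n-2}{2}h_g$.
\end{lem}

\begin{proof}
By \eqref{eq:frame}, the fields $E_1,\dots,E_{n-1}$ are tangent to $\{x_n=0\}$ and $E_n$ points inward. Hence $E_n=-\nu$ there. Since $|E_n|\equiv1$, we have $\langle\nabla_{E_n}E_n,E_n\rangle=0$. So on $Q\cap \pa M$,
\[
\dv E_n=-\sum_{k<n}\langle\nabla_{E_k}\nu,E_k\rangle=-(n-1)h_g .
\]
Thus $\langle Z,\nu\rangle=-\frac1q\dv E_n=\frac{n-1}{q}h_g=\frac{n-2}{2}h_g$.
\end{proof}

\section{A local estimate and proof of Theorem \ref{thm:main}}

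\begin{prop}\label{prop:local}
Let $Q$ be a boundary cube, and let $Z$ be given by \eqref{eq:Z}. If $u\in C^\infty(M)$ has its support in $Q'$, then
\[
\|u\|_{L^q(\pa M)}^2\le S\int_Q|\nabla u+uZ|^2\,\ud v_g .
\]
\end{prop}

The proposition is proved in Section \ref{sec:local}. We first show how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (a), it is enough to treat $u\in C^\infty(M)$. Suppose first that $u$ is supported in $Q'$ for some boundary cube. We have
\[
|\nabla u+uZ|^2=|\nabla u|^2+\dv(u^2Z)+\big(|Z|^2-\dv Z\big)u^2 .
\]
So Proposition \ref{prop:local}, the divergence theorem and Lemma \ref{lem:Z} give
\begin{equation}\label{eq:local}
\|u\|_{L^q(\pa M)}^2\le S\,\E(u)+S\int_Q\big(|Z|^2-\dv Z\big)u^2\,\ud v_g .
\end{equation}

Now cover $\pa M$ by the sets $Q_1',\dots,Q_N'$ of finitely many boundary cubes. Choose $\eta_0,\dots,\eta_N\in C^\infty(M)$ with $\sum_j\eta_j^2=1$, such that $\eta_0$ vanishes on $\pa M$ and $\eta_j$ is supported in $Q_j'$ for $j\ge1$. (Divide a partition of unity $\{\varphi_j\}$ by $(\sum_i\varphi_i^2)^{1/2}$.) Because $\sum_j\eta_j\nabla\eta_j=0$, every $u\in C^\infty(M)$ satisfies
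\[
\sum_{j=0}^N\E(\eta_ju)=\E(u)+\int_Mu^2\sum_{j=0}^N|\nabla\eta_j|^2\,\ud v_g .
\]
Also $\E(\eta_0u)\ge0$, since its boundary term vanishes. The triangle inequality in $L^{q/2}(\pa M)$, followed by \eqref{eq:local} for each $\eta_ju$ with $j\ge1$, now yields
\begin{equation}\label{eq:global}
\begin{split}
\|u\|_{L^q(\pa M)}^2&=\Big\|\sum_{j=1}^N(\eta_ju)^2\Big\|_{L^{q/2}(\pa M)}
\le\sum_{j=1}^N\|\eta_ju\|_{L^q(\pa M)}^2\\
&\le S\,\E(u)+C\|u\|_{L^2(M)}^2 .
\end{split}
\end{equation}

Finally, let $v$ be the harmonic function equal to $u$ on $\pa M$. Then $\E(v)\le\E(u)$ by Dirichlet's principle. Applying \eqref{eq:global} and Lemma \ref{lem:harm} to $v$, we obtain
\[
\|u\|_{L^q(\pa M)}^2\le S\,\E(v)+C\|v\|_{L^2(M)}^2\le S\,\E(u)+A\|u\|_{L^r(\pa M)}^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:local}

Let $H=\R^{n-1}\times[1,\infty)$. The target density will be $|y|^{2-2n}$ on $H$. Up to a constant factor, this is the energy density of $|y|^{2-n}$, the extremal of \eqref{eq:half} on $H$. Substituting $y=t(z,1)$, we find that its mass is
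\begin{equation}\label{eq:J}
J:=\int_H|y|^{2-2n}\,\ud y=\int_1^\infty t^{1-n}\,\ud t\int_{\R^{n-1}}\frac{\ud z}{(1+|z|^2)^{n-1}}=\frac{2^{1-n}\omega_n}{n-2}.
\end{equation}
Here we used that $2^{n-1}(1+|z|^2)^{1-n}\,\ud z$ is the area element of $\mathbb S^{n-1}$ in stereographic coordinates.

The next lemma provides the Knothe--Rosenblatt map onto this density. It is proved in Section \ref{sec:knothe}.

\begin{lem}\label{lem:knothe}
Let $f\in C^\infty(Q)$ be positive, with $\int_Qf\,\ud x=J$. There is a smooth map $T=(T_1,\dots,T_n):Q'\to H$ such that
\begin{itemize}
\item[1)] $T_k$ depends only on $x_k,\dots,x_n$, and $\pa_kT_k>0$;
\item[2)] $\prod_{k=1}^n\pa_kT_k=f\,|T|^{2n-2}$, where $|T|$ is the Euclidean norm;
\item[3)] $T_n=1$ on $\{x_n=0\}$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $W=\nabla u+uZ$. We show that
\begin{equation}\label{eq:goal}
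\|u\|_{L^q(\pa M)}^2\le(n-2)^2S\int_Q\rho\,\ud v_g
\end{equation}
for every positive $\rho\in C^\infty(Q)$ with $|W|^2\le(n-2)^2\rho$. The proposition then follows by taking $\rho=(n-2)^{-2}|W|^2+\varepsilon$ and letting $\varepsilon\to0$. After replacing $(u,\rho)$ by $(tu,t^2\rho)$ for a suitable $t>0$, we may assume that $\int_Q\rho\,\ud v_g=J$.

Apply Lemma \ref{lem:knothe} with $f=\rho\sqrt{\det g}$, and define on $Q'$
\[
X=\sum_{k=1}^nT_kE_k,\qquad \lambda_k=E_k(T_k).
\]
Then $|X|=|T|$. By 3) and Lemma \ref{lem:Z}, $\langle X,\nu\rangle=-1$ on $Q'\cap\pa M$. The field $E_k$ involves only $\pa_1,\dots,\pa_k$, while $T_k$ involves only $x_k,\dots,x_n$. Hence $\lambda_k=b_{kk}\pa_kT_k>0$, and \eqref{eq:frame} and 2) give
\begin{equation}\label{eq:prod}
\prod_{k=1}^n\lambda_k=\rho\,|X|^{2n-2}.
\end{equation}

By \eqref{eq:Z}, $\dv X=\sum_k\lambda_k+q\langle Z,X\rangle$. Since $q(n-2)=2n-2$, it follows that
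\begin{equation}\label{eq:div}
\begin{split}
\dv\big(|u|^qX\big)&=|u|^q\sum_{k=1}^n\lambda_k+q|u|^{q-2}u\,\langle W,X\rangle\\
&\ge|u|^q\sum_{k=1}^n\lambda_k-(2n-2)\,|u|^{q-1}\rho^{1/2}|X| .
\end{split}
\end{equation}
Consider the $2n-2$ nonnegative numbers
\[
|u|^q\lambda_1,\ \dots,\ |u|^q\lambda_n,\ \underbrace{\rho,\ \dots,\ \rho}_{n-2}.
\]
By \eqref{eq:prod}, their product is $|u|^{nq}\rho^{n-1}|X|^{2n-2}$. As $nq=(2n-2)(q-1)$, their geometric mean is $|u|^{q-1}\rho^{1/2}|X|$. The arithmetic--geometric mean inequality therefore says that
\[
(2n-2)\,|u|^{q-1}\rho^{1/2}|X|\le|u|^q\sum_{k=1}^n\lambda_k+(n-2)\rho .
\]
Together with \eqref{eq:div}, this gives the pointwise bound
\[
-\dv\big(|u|^qX\big)\le(n-2)\rho\qquad\text{on }Q'.
\]

The field $|u|^qX$ is $C^1$ and has compact support in $Q'$. By the divergence theorem,
\[
\int_{\pa M}|u|^q\,\ud s_g=-\int_{Q'}\dv\big(|u|^qX\big)\,\ud v_g\le(n-2)J .
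\]
Finally, $\frac2q=1-\frac1{n-1}$, and \eqref{eq:J} gives $\big((n-2)J\big)^{-1/(n-1)}=(n-2)S$. Hence
\[
\|u\|_{L^q(\pa M)}^2\le\big((n-2)J\big)^{2/q}=(n-2)^2SJ,
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:knothe}}\label{sec:knothe}

This is the classical construction, which matches one variable at a time. We include it to verify smoothness and the boundary condition.

Set $a_k=-\infty$ for $k<n$ and $a_n=1$. Starting from $f_1=f$ and $p_1(y)=|y|^{2-2n}$, define for $1\le k\le n$
\begin{align*}
f_{k+1}(x_{k+1},\dots,x_n)&=\int_0^1f_k(t,x_{k+1},\dots,x_n)\,\ud t,\\
p_{k+1}(y_{k+1},\dots,y_n)&=\int_{a_k}^\infty p_k(t,y_{k+1},\dots,y_n)\,\ud t .
\end{align*}
Each $f_k$ is smooth and positive, and $f_{n+1}=p_{n+1}=J$. By scaling, for $k\le n$ there is $c_k>0$ such that
\[
p_k=c_k\,(y_k^2+\dots+y_n^2)^{(k+1-2n)/2}.
\]
Define $T_n,T_{n-1},\dots,T_1$ on $Q'$, in this order, by
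\begin{equation}\label{eq:cdf}
\frac{\int_{a_k}^{T_k}p_k(t,T_{k+1},\dots,T_n)\,\ud t}{p_{k+1}(T_{k+1},\dots,T_n)}
=\frac{\int_0^{x_k}f_k(t,x_{k+1},\dots,x_n)\,\ud t}{f_{k+1}(x_{k+1},\dots,x_n)} .
\end{equation}

For $k=n$, the left side is $1-T_n^{2-n}$, and the right side is a smooth function of $x_n$ with values in $[0,1)$ that vanishes at $x_n=0$. So $T_n\ge1$ is a smooth function of $x_n$, and 3) holds.

For $k<n$, the right side is smooth with values in $(0,1)$. The left side equals
\[
\Theta_k\left(\frac{T_k}{(T_{k+1}^2+\dots+T_n^2)^{1/2}}\right),\qquad
\Theta_k(s)=\frac{\int_{-\infty}^s(1+t^2)^{(k+1-2n)/2}\,\ud t}{\int_{-\infty}^\infty(1+t^2)^{(k+1-2n)/2}\,\ud t}.
\]
Since $\Theta_k$ is a diffeomorphism of $\R$ onto $(0,1)$ and $T_n\ge1$, equation \eqref{eq:cdf} determines $T_k$ as a smooth function of $x_k,\dots,x_n$.

The functions $T_{k+1},\dots,T_n$ do not depend on $x_k$. Differentiating \eqref{eq:cdf} in $x_k$ therefore gives
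\[
\frac{p_k(T_k,\dots,T_n)}{p_{k+1}(T_{k+1},\dots,T_n)}\,\pa_kT_k=\frac{f_k}{f_{k+1}}>0,
\]
which completes the proof of 1). The product of these $n$ identities telescopes to $p_1(T)\prod_k\pa_kT_k=f$, which is 2). \qed

\end{document}
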